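\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\renewcommand\P{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\renewcommand\O{\mathcal{O}}
\newcommand\m{\mathfrak{m}}
\newcommand\p{\mathfrak{p}}

\newcommand\main[1]{
\begin{theorem}\label{#1}
Let $k$ be a number field. Assume that {\rm (P)} holds over $k$, or that
$-1$ or $-2$ is a square in $k$. Then for every $h\in k^*$ the set
$X_h(k)$ is Zariski dense in $X_h$.
\end{theorem}
}

\newcommand\second[1]{
\begin{theorem}\label{#1}
Assume {\rm (P)} over $\Q$. Let $a,b,c,d\in\Q^*$ have square product, and
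suppose that $V_{a,b,c,d}$ has a rational point with all coordinates
nonzero. Then $V_{a,b,c,d}(\Q)$ is Zariski dense, and it is dense in
$V_{a,b,c,d}(\R)$.
\end{theorem}
}

\newcommand\third[1]{
\begin{theorem}\label{#1}
Let $k$ be as in Theorem \ref{main}, and let $a,b,c,d\in k^*$ have square
product. Then $V_{a,b,c,d}(k)$ is either finite or Zariski dense.
\end{theorem}
}

\title[Diagonal quartic surfaces containing a line]{Density of rational
points on diagonal quartic surfaces containing a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a number field, and assume that the Tate-Shafarevich groups of
elliptic curves over $k$ have finite $2$-primary part. We prove that for
every $h\in k^*$ the solutions over $k$ of $A^4+hB^4=C^4+hD^4$ are Zariski
dense. We deduce that on a diagonal quartic surface whose coefficients
have square product, the set of rational points is finite or Zariski
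dense. Neither Schinzel's hypothesis nor Chowla's conjecture is used. If
$k$ contains $\sqrt{-1}$ or $\sqrt{-2}$, the results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

For nonzero elements $a,b,c,d$ of a number field $k$, let
$V_{a,b,c,d}\subset\P^3$ denote the K3 surface $ax^4+by^4+cz^4+dw^4=0$.
Those that contain a line defined over $k$ are, up to scaling and
permuting the coordinates, the surfaces
$$
X_h\colon\quad x^4-y^4=h(z^4-w^4),\qquad h\in k^*.
$$
We study their rational points under the following hypothesis.
\begin{itemize}
\item[(P)] Every elliptic curve over $k$ that has a rational point of
order $2$ and root number $-1$ has infinitely many rational points.
\end{itemize}
This is a special case of the parity conjecture. By a theorem of Tim and
Vladimir Dokchitser, recalled as Theorem \ref{dd} below, it holds if the
Tate-Shafarevich groups of these curves have finite $2$-primary part. Our
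main result is the following.

\main{main}

In particular, if Tate-Shafarevich groups of elliptic curves over $\Q$ are
finite, then for every nonzero integer $h$ the equation
\begin{equation}\label{euler}
A^4+hB^4=C^4+hD^4
\end{equation}
has a solution in positive integers with $A\ne C$. Theorem \ref{main} has
two consequences for general diagonal quartics.

\second{second}

\third{third}

No K3 surface over a number field is known whose set of rational points is
nonempty without being Zariski dense. Adam Logan, David McKinnon, and
Ronald van Luijk \cite{lmvl} proved the conclusion of Theorem \ref{second}
unconditionally when the given point also avoids the $48$ lines of the
surface, and they suggested that their conditions on the point might be
superfluous. Their construction attaches to the point a divisor class on
each of two curves of genus $1$. For a point on a line, one of the curves
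is singular and the class on the other has order $2$. Martin Bright, Adam
Logan, and Ronald van Luijk \cite{blvl} later showed that for general
$h\in\Q^*$ the automorphism group of $X_h$ over $\Q$ is finite. Thus $X_h$
has infinitely many obvious rational points, from which the usual
geometric constructions do not produce a dense set.

Equation (\ref{euler}) has a long history of its own. Euler solved it for
$h=1$, and G\'erardin, Tito Piezas, Ajai Choudhry, and Seiji Tomita solved
it when $h$ is a value of one of various polynomials; see
\cite{choudhry1,choudhry2,tomita}. Solutions are known for all positive
$h<1000$, but no solution is known for arbitrary $h$ \cite{choudhry2}.
Farzali Izadi and Mehdi Baghalaghdam \cite{izadi} derive solutions from a
family of elliptic curves; their method applies to a given $h$ once a
member of positive rank has been found.

The use of root numbers to find fibres of positive rank goes back to David
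Rohrlich \cite{rohrlich}. It was applied to isotrivial families on del
Pezzo surfaces by Anthony V\'arilly-Alvarado \cite{va}, from whom we take
the idea of changing a sign by prescribing one square factor in a
squarefree sieve. For families with multiplicative fibres, Harald Helfgott
\cite{helfgott} and Julie Desjardins \cite{desjardins} prove that the root
number varies, assuming Chowla's conjecture for the binary form whose
zeros are those fibres. For the two families on $X_h$ that we use, these
forms have degree $10$ and $9$, and in general each has two irreducible
quartic factors. Chowla's conjecture is open for such forms.

We avoid this difficulty by considering six curves at once. They are
chosen so that each of the quartic factors that occur belongs to exactly
two of the curves. The Liouville function then cancels from the product of
the six root numbers, and a sieve controls what is left. We find,
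unconditionally, that one of the six curves often has root number $-1$
(Theorem \ref{odd}), without learning which one. Over fields containing
$\sqrt{-2}$ we use instead an explicit solution of (\ref{euler}) that is
valid for all $h$.

We stress two limitations. Over $\Q$ we have not been able to remove
hypothesis (P). Moreover, our results say nothing about a surface whose
only known rational points are finitely many points on the coordinate
planes.

\section{Two families of elliptic curves}

Throughout, $k$ is a number field and $h\in k^*$. Set $f(X)=X^3+X$. Since
$(1+X)^4-(1-X)^4=8f(X)$, every solution over $k$ of
\begin{equation}\label{ratio}
f(X)=h\lambda^4f(Z)
\end{equation}
gives a rational point
\begin{equation}\label{point}
\big(1+X:1-X:\lambda(1+Z):\lambda(1-Z)\big)
\end{equation}
on $X_h$. Accordingly, we regard $X=(x-y)/(x+y)$ and $Z=(z-w)/(z+w)$ as
rational functions on $X_h$.

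\begin{define}
For $t\in k$ we define the elliptic curves
\begin{align*}
E_t&\colon\ \upsilon^2=\xi(\xi-1)(\xi-t^2) && (t\ne 0,\pm1),\\
F_t&\colon\ \upsilon^2=\xi\big(\xi^2+(3t-1)\xi+t^3\big) && (t\ne 0,1,\tfrac14).
\end{align*}
Their discriminants are $16t^4(t^2-1)^2$ and $-16t^6(t-1)^2(4t-1)$
respectively. On both, $(0,0)$ is a point of order $2$.
\end{define}

\begin{lemma}\label{identities}
{\rm (a)} On $E_t$, the functions $X=\xi(\xi-1)/\upsilon$ and
$Z=t(\xi-1)/\upsilon$ satisfy
$$
\frac{f(X)}{f(Z)}=\frac{\xi^2}{t},\qquad \frac{Z(X^2+1)}{X(Z^2+1)}=t.
$$
{\rm (b)} On $F_t$, the functions $X=\upsilon/(\xi+t^2)$ and
$Z=t\upsilon/(\xi(\xi+t))$ satisfy
$$
\frac{f(X)}{f(Z)}=\frac{\xi^2}{t}\left(\frac{\xi+t}{\xi+t^2}\right)^4,
\qquad \frac{f(X)f(Z)}{(X+Z)^2}=t.
$$
In both cases $X/Z$ is nonconstant.
\end{lemma}
\begin{proof}
On $E_t$ we have
$$
\frac XZ=\frac\xi t,\qquad X^2+1=\frac{\xi^2-t^2}{\xi-t^2},\qquad
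Z^2+1=\frac{\xi^2-t^2}{\xi(\xi-t^2)},
$$
which gives (a). On $F_t$, set $q=\xi^2+2t\xi+t^3$. Then
\begin{align*}
\frac XZ&=\frac{\xi(\xi+t)}{t(\xi+t^2)},&
X+Z&=\frac{\upsilon q}{\xi(\xi+t)(\xi+t^2)},\\
X^2+1&=\frac{(\xi+t)q}{(\xi+t^2)^2},&
Z^2+1&=\frac{(\xi+t^2)q}{\xi(\xi+t)^2},
\end{align*}
which gives (b).
\end{proof}

\begin{define}
Let $\mathcal{H}\subset k^*$ be the union of the cosets $\pm hk^{*4}$ and
$\pm h^{-1}k^{*4}$.
\end{define}

\begin{prop}\label{criterion}
Suppose that there are infinitely many $t\in\mathcal H$ for which $E_t(k)$
or $F_t(k)$ is infinite. Then $X_h(k)$ is Zariski dense.
\end{prop}
\begin{proof}
We may assume that these $t$ all lie in one coset and that the curves of
positive rank all belong to one family; call them $C_t$. The surfaces
$X_{\pm h}$ and $X_{\pm1/h}$ differ by permutations of the coordinates, so
we may also assume that the coset is $h^{-1}k^{*4}$.

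On a curve $\upsilon^2=\xi(\xi^2+\alpha\xi+\beta)$, the double of a point
$(\xi,\upsilon)$ has first coordinate $\big((\xi^2-\beta)/(2\upsilon)\big)^2$.
Hence $\xi^2$ is a fourth power at every nonzero point of the infinite
group $2C_t(k)$. By Lemma \ref{identities}, all but finitely many of these
points give solutions of (\ref{ratio}) with $\lambda\ne0$. As $X/Z$ is
nonconstant, we obtain infinitely many points of $X_h(k)$. The second
formula in the relevant part of the lemma shows that a certain rational
function on $X_h$, independent of $t$, takes the value $t$ at infinitely
many of them. The Zariski closure of $X_h(k)$ therefore contains a curve
in each of infinitely many level sets of this function, so it is all
of $X_h$.
\end{proof}

\begin{cor}\label{withi}
If $-1$ is a square in $k$, then $X_h(k)$ is Zariski dense.
\end{cor}
\begin{proof}
In this case $F_t$ is isomorphic to
$\upsilon^2=\xi(\xi^2-(3t-1)\xi+t^3)$, which contains the point
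$P=(t^2,t^2(t-1))$. The first coordinate of $2P$ is $t^2/4$. For $t=3$
this is not an integer, so by the Nagell-Lutz theorem $P$ has infinite
order for $t=3$, and hence over $k(t)$. By Silverman's specialization
theorem \cite[Theorem C]{silverman}, it has infinite order for all but
finitely many $t\in k$. Now apply Proposition \ref{criterion}.
\end{proof}

\section{A product of six root numbers}

The root number of an elliptic curve $C$ over $k$ is the product
$w(C)=\prod_v w_v(C)$ of its local root numbers over all places $v$ of
$k$. At a finite place, $w_v(C)$ equals $-1$ if the reduction is split
multiplicative, and $1$ if it is good or nonsplit multiplicative. At every
place, $w_v(C)$ is a locally constant function of the coefficients of a
nonsingular Weierstrass equation over $k_v$. For these facts see
\cite{dd}. We will not need the value of any other local root number.

\begin{theorem}[\cite{dd}; see also \cite{ces}]\label{dd}
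Let $C$ be an elliptic curve over a number field with a rational point of
order $2$, and let $r$ be the corank of its $2^\infty$-Selmer group. Then
$w(C)=(-1)^r$.
\end{theorem}

If the Tate-Shafarevich group of $C$ has finite $2$-primary part, then $r$
is the rank of $C(k)$. This is why that finiteness implies (P).

We identify a finite place with its normalized valuation. If $v$ is odd,
we write $\chi_v$ and $\psi_v$ for the quadratic residue symbols of $-1$
and $2$ at $v$.

\begin{lemma}\label{local}
Let $v$ be a finite place not dividing $6$, and read congruences
modulo $v$. Then
$$
w_v(E_t)=\begin{cases}
-\chi_v&\text{if }v(t)\ne0,\\
-1&\text{if }t\equiv\pm1,\\
1&\text{otherwise.}
\end{cases}
$$
If $v(t)$ is divisible by $4$, then
$$
w_v(F_t)=\begin{cases}
-\chi_v&\text{if }v(t)>0\text{ or }t\equiv1,\\
-\psi_v&\text{if }t\equiv\frac14,\\
1&\text{otherwise.}
\end{cases}
$$
\end{lemma}
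\begin{proof}
Replacing $(\xi,\upsilon)$ by $(t^2\xi,t^3\upsilon)$ shows that
$E_t\cong E_{1/t}$, so for $E_t$ we may assume $v(t)\ge0$. The reduction
is $\upsilon^2=\xi^2(\xi-1)$ if $t\equiv0$ and $\upsilon^2=\xi(\xi-1)^2$
if $t\equiv\pm1$; otherwise it is smooth. The tangents at the node have
slopes $\pm\sqrt{-1}$ in the first case and $\pm1$ in the second.

For $t\equiv0,1,\frac14$, the reductions of $F_t$ are
$$
\upsilon^2=\xi^2(\xi-1),\qquad \upsilon^2=\xi(\xi+1)^2,\qquad
\upsilon^2=\xi(\xi-\tfrac18)^2,
$$
and the squares of the slopes at the node are $-1$, $-1$, and $\frac18$.
For all other $t$ with $v(t)\ge0$ the discriminant is a unit. Finally,
suppose $v(t)=-4n<0$, and let $\pi$ be a uniformizer. Then $F_t$ is
isomorphic to
$$
\upsilon^2=\xi\big(\xi^2+\pi^{6n}(3t-1)\xi+\pi^{12n}t^3\big).
$$
The two coefficients have valuations $2n$ and $0$, so the reduction is
good.
\end{proof}

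\begin{define}
For $\eta\in hk^{*4}$ different from $\pm1,\pm4,\pm16$, consider the six
curves
\begin{equation}\label{six}
E_\eta,\quad F_{1/\eta},\quad F_{\eta/16},\quad E_{\eta/16},\quad
F_{-\eta/16},\quad F_{-1/\eta}.
\end{equation}
Let $W(\eta)$ be the product of their root numbers and $W_v(\eta)$ the
product of their local root numbers at $v$. Set
$G(\eta)=(\eta^2-1)(\eta^2-256)$. Let $S_0$ consist of the archimedean
places, the places dividing $2\cdot3\cdot5\cdot17$, and those with
$v(h)\ne0$.
\end{define}

Because $16$ is a fourth power, all six parameters lie in $\mathcal H$.
Apart from $0$ and $\infty$, each of the curves degenerates at two values
of $\eta$, and these pairs form a cycle. In the following table, the entry
in a given row and column is the local root number of that curve when
$\eta$ is congruent to that value at a place $v\notin S_0$. Empty entries
equal $1$.
$$
\begin{array}{l|cccccc}
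 & -1 & 1 & 4 & 16 & -16 & -4\\ \hline
E_\eta       & -1 & -1 & & & & \\
F_{1/\eta}   & & -\chi_v & -\psi_v & & & \\
F_{\eta/16}  & & & -\psi_v & -\chi_v & & \\
E_{\eta/16}  & & & & -1 & -1 & \\
F_{-\eta/16} & & & & & -\chi_v & -\psi_v\\
F_{-1/\eta}  & -\chi_v & & & & & -\psi_v
\end{array}
$$
The table follows from Lemma \ref{local}, as $\pm1,\pm4,\pm16$ are
distinct and nonzero modulo every $v\notin S_0$. It leads to the formula
on which the paper rests.

\begin{prop}\label{product}
Let $n(\eta)$ be the number of places $v\notin S_0$ for which $\chi_v=-1$
and $v(G(\eta))$ is positive and even. Then
$$
W(\eta)=(-1)^{n(\eta)}\prod_{v\in S_0}W_v(\eta)\,\big(-1,G(\eta)\big)_v,
$$
where $(\ ,\ )_v$ is the Hilbert symbol.
\end{prop}
\begin{proof}
Let $v\notin S_0$, so that $v(\eta)$ is divisible by $4$. If $v(\eta)>0$,
then by Lemma \ref{local} the four curves $E_\eta$, $E_{\eta/16}$, and
$F_{\pm\eta/16}$ have local root number $-\chi_v$, and the other two have
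local root number $1$. If $v(\eta)<0$, the same is true with
$F_{\pm1/\eta}$ in place of $F_{\pm\eta/16}$. In both cases $W_v(\eta)=1$,
and $v(G(\eta))$, which equals $0$ or $4v(\eta)$, is even and not
positive.

Now suppose $v(\eta)=0$. If $\eta$ is congruent to none of
$\pm1,\pm4,\pm16$, then all six curves have good reduction. Otherwise we
multiply the entries in one column of the table. The outcome is that
$W_v(\eta)=\chi_v$ if $\eta\equiv\pm1,\pm16$, that is, if $v(G(\eta))>0$,
and that $W_v(\eta)=1$ otherwise.

Since $v$ is odd, we have $(-1,G(\eta))_v=\chi_v^{v(G(\eta))}$. Hence
$W_v(\eta)(-1,G(\eta))_v$ equals $-1$ exactly when $v$ is one of the
places counted by $n(\eta)$. We multiply over all places and use
$\prod_v(-1,G(\eta))_v=1$.
\end{proof}

To control $n(\eta)$ we need squarefree values of
$$
g(s)=G(hs^4)=(hs^4-1)(hs^4+1)(hs^4-16)(hs^4+16).
$$
Over $\Q$ the next lemma is a case of the squarefree sieve for binary
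forms of Gouv\^ea and Mazur \cite{gm} and Greaves \cite{greaves}. As the
factors of $g$ have degree $4$, there is a short proof over any number
field. We write $H_k$ for the multiplicative height relative to $k$; the
number of $s\in k$ with $H_k(s)\le B$ has order of magnitude $B^2$.

\begin{lemma}\label{sieve}
Let $S\supset S_0$ be a finite set of places, and for each $v\in S$ let
$U_v\subset k_v$ be a nonempty open set. For large $B$ there are $\gg B^2$
elements $s\in k$ with $H_k(s)\le B$ such that $s\in U_v$ for all $v\in S$
and $v(g(s))\le1$ for all $v\notin S$.
\end{lemma}
\begin{proof}
Let $\O$ be the ring of integers of $k$ and $m=[k:\Q]$. By weak
approximation there are $a_1,b_1\in\O$ with $b_1\neq 0$ and $a_1/b_1\in U_v$
for all $v\in S$. Choose an ideal $\m$, divisible only by primes in $S$,
such that $(a,b)\equiv(a_1,b_1)\bmod\m$ implies $v(b)=v(b_1)$ and
$a/b\in U_v$ for all finite $v\in S$. Choose a small open box $\Omega$
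around $(a_1,b_1)$ in $(k\otimes\R)^2$ on which, at every archimedean
place $v$, the coordinate $b$ is bounded away from $0$ and $a/b\in U_v$.
For large $R$, let $\mathcal A$ be the set of $(a,b)\in\O^2\cap R\Omega$
that are congruent to $(a_1,b_1)$ modulo $\m$. Then $\#\mathcal A$ is
asymptotic to a positive multiple of $R^{2m}$, and $\mathcal A$ is
asymptotically equidistributed modulo any fixed ideal coprime to $\m$. We
remove from $\mathcal A$ the $O(R^m)$ pairs with $g(a/b)=0$.

Call $(a,b)\in\mathcal A$ primitive if no prime outside $S$ divides both
$a$ and $b$. Two primitive pairs with the same quotient $s=a/b$ differ by
a unit of $\O$ whose archimedean absolute values are bounded. Hence each
$s$ comes from $O(1)$ primitive pairs. Also $H_k(s)\ll R^m$.

For a prime $\p\notin S$ of norm $N\p$, call $(a,b)$ bad at $\p$ if either
\begin{itemize}
\item[(i)] $a,b\in\p$, or
\item[(ii)] $b\notin\p$ and $g(a/b)\equiv0\bmod\p^2$.
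\end{itemize}
If $(a,b)$ is not bad at any prime, then it is primitive and $a/b$ has the
required properties. It therefore suffices to find $\gg R^{2m}$ such
pairs.

The reduction of $g$ modulo $\p$ is separable of degree $16$, so $g$ has
at most $16$ roots modulo $\p^2$. The proportion $\beta_\p$ of bad pairs
in $(\O/\p^2)^2$ is thus at most $17/N\p^2$. It is less than $1$, because
$g(0)=256$ shows that $(0,1)$ is not bad. Hence $\prod_\p(1-\beta_\p)>0$.
It follows that there is a constant $\gamma>0$ such that, for every fixed
$M$ and all large $R$, at least $\gamma R^{2m}$ pairs are not bad at any
$\p$ with $N\p\le M$.

We now bound the number of pairs that are bad at a larger prime. In case
(i) we have $N\p\ll R^m$, as $b\ne0$. Distinct elements of $\p$ are at
distance $\gg N\p^{1/m}$ in $k\otimes\R$, so there are $O(R^{2m}/N\p^2)$
such pairs. It remains to count primitive pairs in case (ii). There $\p^2$
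divides one of the nonzero numbers $ha^4\pm b^4$ and $ha^4\pm16b^4$, whose
denominators are bounded, so $N\p\ll R^{2m}$. If $s=a/b$ and $s'=a'/b'$
are distinct and reduce to the same root of $g$ modulo $\p^2$, then
$ab'-a'b$ is a nonzero element of $\p^2$. The norm of $s-s'$ is therefore
$\gg N\p^2/R^{2m}$ in absolute value, and $s$ and $s'$ are at distance
$\gg(N\p^2/R^{2m})^{1/m}$. All our quotients lie in a fixed bounded subset
of $k\otimes\R$, so there are $O(1+R^{2m}/N\p^2)$ primitive pairs in
case (ii).

There are $O(R^{2m}/\log R)$ primes of norm $O(R^{2m})$. Summing over
$N\p>M$, we therefore lose $O(R^{2m}/M+R^{2m}/\log R)$ pairs, with an
implied constant independent of $M$. Taking $M$ large finishes the proof.
\end{proof}

The following theorem depends on no conjecture.

\begin{theorem}\label{odd}
Suppose that $-1$ is not a square in $k$. Then for large $B$ there are
$\gg B^2$ elements $s\in k^*$ with $H_k(s)\le B$ and $W(hs^4)=-1$. For
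each of them, at least one of the curves {\rm (\ref{six})} with
$\eta=hs^4$ has root number $-1$ and a $2^\infty$-Selmer group of odd
corank.
\end{theorem}
\begin{proof}
For each $v\in S_0$ choose a nonempty open set $U_v\subset k_v^*$ on which
$hs^4$ avoids $\pm1,\pm4,\pm16$ and on which the function
$W_v(hs^4)(-1,g(s))_v$ is constant. Let $\epsilon=\pm1$ be the product of
these constants.

Since $-1$ is not a square, there is a place $u\notin S_0$ with
$\chi_u=-1$. In its residue field one of $\pm h$ is a square, and every
square is a fourth power. By Hensel's lemma there is a unit $s_0\in k_u$
with $hs_0^4=\pm1$. It reduces to a simple root of $g$, so
$u(g(s))=u(s-s_0)$ whenever the right-hand side is positive. Let $U_u$ be
the open set on which $u(s-s_0)=1$ if $\epsilon=-1$, and the open set on
which $u(s-s_0)=2$ if $\epsilon=1$.

Apply Lemma \ref{sieve} with $S=S_0\cup\{u\}$. For the resulting $s$, no
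place other than $u$ contributes to $n(hs^4)$, and $u$ contributes if and
only if $\epsilon=1$. In either case Proposition \ref{product} gives
$W(hs^4)=-1$. The last statement follows from Theorem \ref{dd}.
\end{proof}

\section{Curves with infinitely many rational points}

In this section we show, unconditionally, that the lines are the only
curves that can carry infinitely many rational points without forcing
density. The proof builds on the geometric results of \cite{lmvl}. These
are statements over $\Qbar$, so they apply over any number field.

\begin{prop}\label{curves}
Let $a,b,c,d\in k^*$ have square product, and set $V=V_{a,b,c,d}$. Suppose
that $V$ contains a geometrically irreducible curve $D$ over $k$, not a
line, such that $D(k)$ is infinite. Then $V(k)$ is Zariski dense.
\end{prop}
\begin{proof}
Squaring the coordinates gives a finite map from $V$ to a smooth quadric
that has square discriminant and a rational point, and so is isomorphic to
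$\P^1\times\P^1$. The two projections give fibrations $V\to\P^1$ in curves
of genus $1$. Each has six fibres of type $I_4$, and over $\Qbar$ the
Jacobian of its generic fibre has all its $4$-torsion rational
\cite[Section 2]{lmvl}. At least one of them, say $\pi$, is nonconstant on
$D$. By Faltings' theorem, $D$ has geometric genus at most $1$.

Let $\sigma$ negate the first coordinate; it preserves the fibres of
$\pi$. For $P$ on a smooth fibre, let $\delta(P)$ be the class of
$(\sigma P)-(P)$ in the Jacobian of that fibre. Let $\delta$ be this class
at the generic point of $D$. We claim that $\delta$ has infinite order.

Suppose instead that $2\delta$ has finite order $N$. By
\cite[Proposition 2.26]{lmvl}, the class $2\delta(P)$ is the one denoted
$(e_i(P))-(P)$ in that paper. The locus where it has order $1$ lies in the
coordinate planes, which meet $V$ in smooth curves of genus $3$. The locus
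where it has order $2$ lies in the lines. The loci where it has order $3$
and $4$ consist of curves of geometric genus $41$ and $13$ respectively
\cite[Propositions 2.22 and 2.30, Theorem 3.2]{lmvl}. Hence $N\ge5$, so
$N$ is divisible by $8$ or by an odd prime $\ell$.

The $j$-invariant of the fibres is nonconstant along $D$. If $8$ divides
$N$, then a multiple of $\delta$ has order $16$, and $D$ dominates the
modular curve $X_1(16)$, which has genus $2$. If $\ell$ divides $N$, then
over $\Qbar$ the curve $D$ dominates the modular curve attached to
$\Gamma(4)\cap\Gamma_1(\ell)$. This is a cover of $X(4)\cong\P^1$ of
degree $\ell^2-1$, ramified at $\ell-1$ points of index $\ell$ above each
of the six cusps and nowhere else. Its canonical divisor has degree
$$
-2(\ell^2-1)+6(\ell-1)^2=4(\ell-1)(\ell-2)>0.
$$
Both cases contradict the bound on the genus of $D$, and the claim
follows.

For each $n\ge1$ there are thus only finitely many $P\in D$ with
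$n\delta(P)=0$. By Merel's theorem \cite{merel}, the orders of rational
torsion points on elliptic curves over $k$ are bounded, so $\delta(P)$ has
infinite order for all but finitely many $P\in D(k)$. The fibres through
these points are infinite in number, and each has infinitely many rational
points.
\end{proof}

We now exhibit such a curve on every $X_h$ over $\Q(h,\sqrt{-2})$.

\begin{lemma}\label{param}
The rational function
$$
\phi(r)=\frac{(r-13)(7r^2-22r-1)}{16\sqrt{-2}\,(13r-1)(r+1)}
$$
satisfies
$$
f\big(\phi(1/r)\big)=r\left(\frac{13r-1}{r(r-13)}\right)^4f\big(\phi(r)\big).
$$
\end{lemma}
\begin{proof}
Set $Q(r)=7r^4-380r^3-1558r^2-380r+7$. We have
$$
(r-13)^2(7r^2-22r-1)^2-512(13r-1)^2(r+1)^2=7(r^2+22r-7)Q(r),
$$
as both sides equal
$$
49r^6-1582r^5-69769r^4-223972r^3+17871r^2+19698r-343.
$$
Hence $f(\phi(r))$ is a nonzero constant times
$$
\frac{r-13}{(13r-1)^3}\,K(r),\qquad\text{where}\quad
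K(r)=\frac{(7r^2-22r-1)(r^2+22r-7)Q(r)}{(r+1)^3}.
$$
The polynomial $Q$ is palindromic, and the two quadratic factors are each
other's reverse up to sign, so $K(1/r)=r^{-5}K(r)$. Replacing $r$ by $1/r$
turns $(r-13)/(13r-1)^3$ into $r^2(13r-1)/(r-13)^3$. The identity follows.
\end{proof}

\begin{cor}\label{withtwo}
If $-2$ is a square in $k$, then $X_h(k)$ is Zariski dense.
\end{cor}
\begin{proof}
Substitute $r=hs^4$ in Lemma \ref{param}. Then
$$
X=\phi(1/r),\qquad Z=\phi(r),\qquad \lambda=\frac{s(13r-1)}{r(r-13)}
$$
is a solution of (\ref{ratio}) over $k(s)$, so (\ref{point}) parametrizes
a curve $D\subset X_h$ with infinitely many rational points. If $D$ were a
line, then the nonconstant function $X=(x-y)/(x+y)$ would have degree $1$
on it, and $Z$ would be a rational function of $X$. But $X$ has a pole at
both $r=13$ and $r=-1$, while $Z$ has a zero at the first and a pole at
the second. So $D$ is not a line, and Proposition \ref{curves} applies.
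\end{proof}

\section{Proof of the main theorems}

We restate the three theorems of the introduction and prove them in turn.

\main{main2}

\begin{proof}
If $-1$ or $-2$ is a square, this is Corollary \ref{withi} or Corollary
\ref{withtwo}. Otherwise (P) holds, and Theorem \ref{odd} gives infinitely
many $\eta\in hk^{*4}$ for which one of the curves (\ref{six}) has root
number $-1$. This curve has a rational point of order $2$, so by (P) it
has infinitely many rational points. Its parameter $t$ lies in
$\mathcal H$, and each $t$ arises from only finitely many $\eta$.
Proposition \ref{criterion} now shows that $X_h(k)$ is Zariski dense.
\end{proof}

\begin{lemma}\label{isxh}
Suppose that $V_{a,b,c,d}$ has a $k$-rational point $P$ that has all
coordinates nonzero and lies on one of the $48$ lines. Then $V_{a,b,c,d}$
is isomorphic over $k$ to $X_h$ for some $h\in k^*$.
\end{lemma}
\begin{proof}
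After scaling the coordinates we have $P=(1:1:1:1)$ and $a+b+c+d=0$. On
every line, one of $ax^4+by^4$, $ax^4+cz^4$, and $ax^4+dw^4$ vanishes.
After permuting the coordinates we may therefore assume $a+b=0$. Then
$c+d=0$ as well, and we take $h=-c/a$.
\end{proof}

\second{second2}

\begin{proof}
By \cite[Theorem 1.1]{lmvl}, both conclusions hold as soon as there is a
rational point outside the coordinate planes and the $48$ lines. If the
given point is not of this kind, then the surface is some $X_h$ by Lemma
\ref{isxh}, and Theorem \ref{main} supplies a point that is.
\end{proof}

\third{third2}

\begin{proof}
Suppose that $V_{a,b,c,d}(k)$ is infinite and not Zariski dense. Its
closure then has a component $D$ of dimension $1$. Since $D(k)$ is dense
in $D$, this curve is geometrically irreducible, and by Proposition
\ref{curves} it is a line. No line of the surface lies in a coordinate
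plane, so $D$ has a rational point with all coordinates nonzero. Lemma
\ref{isxh} and Theorem \ref{main} now give a contradiction.
\end{proof}

\begin{remark}
Hypothesis (P) was used only for the curves of Theorem \ref{odd}. Without
it, our proof shows that if $X_h(k)$ is not Zariski dense, then infinitely
many of the curves $E_t$ and $F_t$ have rank $0$ and a Tate-Shafarevich
group containing $\Q_2/\Z_2$. Over $\Q$, a proof of the finiteness of that
group for Selmer corank at most $1$ has recently been announced; see
\cite{cts}. Granting this, Theorems \ref{main} and \ref{second} would be
unconditional over $\Q$ if the odd corank in Theorem \ref{odd} were known
to equal $1$ infinitely often. Our method does not bound the corank.
\end{remark}

\end{document}
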